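\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}

\title{Holomorphic maps and section problems for moduli spaces of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eight general points of the plane determine a ninth, the last base point of the cubics through them. What other constructions of this kind are there? Let $Y_n$, for $5\le n\le 8$, be the moduli space of marked del Pezzo surfaces of degree $9-n$. We prove the following.

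1. Every nonconstant holomorphic map from $Y_n$ to a moduli space of ordered points in general linear position, in a projective space of any dimension, comes from the nine base points of a pencil of cubics, from a Cayley octad, or from points on a rational normal curve.

2. The ninth base point is the only holomorphic way to add a point to $n\ge5$ points in del Pezzo position so that no three points are collinear.

3. Every nonconstant holomorphic map $Y_n\to Y_m$ is a change of marking followed by a blow-down. In particular, every nonconstant holomorphic self-map of $Y_n$ is given by the Weyl group.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that we are given $n$ points in a projective space. Can we construct further points from them, holomorphically and without ever losing general position? Classical geometry offers two famous examples. The cubics through eight points of $\PP^2$ pass through a ninth point, and the quadrics through seven points of $\PP^3$ pass through an eighth. Both constructions are defined on moduli spaces of del Pezzo surfaces. In this article we find all such constructions on these spaces.

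For $5\le n\le 8$, let $U_n\subset(\PP^2)^n$ be the space of ordered $n$-tuples in \emph{del Pezzo position}: the points are distinct, no three are on a line, no six are on a conic, and no cubic passes through eight of them with a singularity at one. The quotient $Y_n=U_n/\PGL_3(\CC)$ is the moduli space of marked del Pezzo surfaces of degree $9-n$. The Weyl group $W(E_n)$, where $E_5=D_5$, acts on $Y_n$ by changing the marking. For $m\le n$, let $\pi_m:Y_n\to Y_m$ be the \emph{blow-down map}, which keeps the first $m$ points. It is surjective, so it is enough to classify maps out of $Y_8$.

For $2\le k\le m-2$, let $X(k,m)$ be the space of ordered $m$-tuples in $\PP^{k-1}$, any $k$ of which span, modulo $\PGL_k(\CC)$. Thus $X(2,m)=M_{0,m}$, and $Y_n$ is open in $X(3,n)$. The Gale transform identifies $X(k,m)$ with $X(m-k,m)$. We have the following maps; see Section 2.2 for details.
\begin{itemize}
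\item The \emph{Cayley--Bacharach map} $\kappa:Y_8\to X(3,9)$ adds the ninth base point.
\item The \emph{Cayley octad map} $\omega:Y_7\to X(4,8)$ takes the Gale transform of the seven points and adds the eighth base point of the quadrics through it.
\item The map $\lambda:Y_8\to M_{0,8}$ projects eight of the nine base points from the remaining one.
\end{itemize}

\begin{thm}[\bf Classification of holomorphic constructions]\label{main}
Let $\Phi:Y_8\to X(k,m)$ be a nonconstant holomorphic map. After precomposing with an element of $W(E_8)$, relabeling the $m$ points, and possibly applying the Gale transform, one of the following holds:

(1) $m\le 8$, and $\Phi$ places $m$ of the eight points given by $\lambda$ on a rational normal curve;

(2) $k=3$ and $6\le m\le 9$, and $\Phi$ consists of the first $m$ points given by $\kappa$;

(3) $(k,m)=(4,8)$ and $\Phi=\omega\circ\pi_7$.
\end{thm}

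The proof also characterizes the two classical ways of adding a point.

\begin{cor}[\bf Classification of holomorphic sections]\label{sections}
The following holds:

(1) Let $5\le n\le 8$. Let $P:U_n\to\PP^2$ be a holomorphic map such that $P(p_1,\dots,p_n)$ never lies on a line through two of the $p_i$. Then $n=8$ and $P$ is the ninth base point.

(2) The map $\omega$ is the only holomorphic map $Y_7\to X(4,8)$ that adds an eighth point to the Gale transform.
\end{cor}

For maps between the moduli spaces themselves, we obtain the following.

\begin{cor}[\bf Classification of maps between moduli spaces]\label{maps}
Let $5\le m,n\le 8$ and let $\Phi:Y_n\to Y_m$ be a nonconstant holomorphic map. Then $m\le n$, and $\Phi=\pi_m\circ g$ for some $g\in W(E_n)$.
\end{cor}

\begin{rmk}
We do not assume that the maps are algebraic, dominant or equivariant. We do need them to be holomorphic. Normalize so that $p_1,p_2,p_3$ are the coordinate points and $p_4=(1:1:1)$. The point $(1:R:R^2)$ is on the line $p_ip_j$ exactly when $R$ is a root of a certain nonzero polynomial, each of whose coefficients vanishes either identically or nowhere. A large enough continuous function $R$ therefore adds a point for every $n$.
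\end{rmk}

The models for these results are Royden's theorem on automorphisms of Teichm\"uller space \cite{Ro}, and the theorems of Hubbard \cite{Hu} and Earle--Kra \cite{EK} on holomorphic sections of the universal curve. Farb \cite{Fa} has proposed characterizing classical constructions of algebraic geometry by rigidity statements of this kind. Recently, De Pool, Huxford, Minahan and Schillewaert \cite{DHMS} proved such a statement for configuration spaces of $\CC$, and Baldi, Farb, Javanpeykar and Stover \cite{BFJS} determined the automorphisms of the moduli space of unmarked smooth cubic surfaces. Our results concern the marked spaces. They cover every degree from $4$ down to $1$, and include maps that are not invertible or that change the degree. The case $m=n=5$ of Corollary \ref{maps} is known, since $Y_5\cong M_{0,5}$; see \cite{Ka,Li}.

The idea of studying a map through the functions that omit $0$ and $1$ is due to Kaliman \cite{Ka} and Lin \cite{Li}. The closest earlier work is that of Feler \cite{Fe}, who found these functions on the space of points in general linear position and used them to describe its endomorphisms that commute with the symmetric group. The space $Y_n$ has many more such functions than $X(3,n)$ when $n\ge 6$. They are the cross-ratios attached to root subsystems of type $D_4$, studied in \cite{Na,CGL,HKT}. We show that there are no others by pulling back to an abelian variety, where we use the base locus argument from the theory of nets \cite{FY}. A holomorphic map then becomes a matrix of $D_4$ subsystems of $E_8$, and we determine all the matrices that can occur.

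\para{The structure of the paper}
\begin{itemize}
\item In Section 2, we describe the constructions and the root system that controls them.
\item In Section 3, we deduce Theorem \ref{main} and its corollaries from a normal form, Theorem \ref{normal}.
\item In Section 4, we prove the normal form.
\item In Section 5, we ask further questions.
\end{itemize}

\section{The constructions and background on root systems}

\subsection{Coordinates on $X(k,m)$}
Move the first $k$ points to the coordinate points. The other points are then the columns of a $k\times(m-k)$ matrix whose square minors are all nonzero. Rescale the rows and columns so that the first row and the first column consist of $1$'s, and delete them. What remains is a $p\times q$ matrix $(u_{ij})$, where $p=k-1$ and $q=m-k-1$. This embeds $X(k,m)$ as an open subset of $\CC^{pq}$. Forgetting the last point deletes the last column. Up to relabeling, the Gale transform is transposition.

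The nonvanishing of the minors implies the following conditions.
\begin{itemize}
\item[(C1)] No entry equals $0$ or $1$.
\item[(C2)] The entries in each row, and in each column, are distinct.
\item[(C3)] Every $2\times 2$ submatrix $\left(\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right)$ satisfies $xw\neq yz$ and $(1-x)(1-w)\neq(1-y)(1-z)$.
\end{itemize}

\subsection{Constructing maps}
Let $S$ be the blow-up of $\PP^2$ at $(p_1,\dots,p_8)\in U_8$. The pencil $|-K_S|$ has a single base point. This point lies on no exceptional curve $C$. Otherwise, since $-K_S\cdot C=1$, some member of the pencil would contain $C$, whereas all members are irreducible of arithmetic genus $1$. So its image $p_9\in\PP^2$ lies on no line $p_ip_j$, and we get the map $\kappa:Y_8\to X(3,9)$.

Denote the first row of the $2\times5$ matrix of $\kappa$ by $(t_4,\dots,t_8)$, and put $(t_1,t_2,t_3)=(0,1,\infty)$. Then $\lambda=(t_1,\dots,t_8)$ is the projection from $p_3$ of the other eight base points.

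The Gale transform of a point of $Y_7$ consists of seven points in $\PP^3$. It is classical that the quadrics through them have exactly one more base point, and that no four of the eight points are coplanar; see \cite[Chapter IX]{DO} and \cite{PSV}. This defines $\omega:Y_7\to X(4,8)$.

Finally, place distinct points $a_0,\dots,a_p,b_0,\dots,b_q\in\PP^1$ on a rational normal curve in $\PP^{k-1}$. By Lagrange interpolation, the corresponding $k\times(m-k)$ matrix is a rescaling of $(1/(a_i-b_j))$. The resulting point of $X(k,m)$ therefore has coordinates
\begin{equation}\label{cauchy}
u_{ij}=\frac{(a_i-b_0)(a_0-b_j)}{(a_0-b_0)(a_i-b_j)}.
\end{equation}

\subsection{An abelian variety that dominates $Y_8$}
Let $\ZZ^{1,8}$ be the Picard lattice of a marked del Pezzo surface of degree $1$. Its basis consists of the class $\ell_0$ of a line and the exceptional classes $\ell_1,\dots,\ell_8$. Let $K$ be the canonical class and let $Q=K^\perp$, so that $\ZZ^{1,8}=Q\oplus\ZZ K$. We reverse the sign of the form on $Q$, which makes it the $E_8$ lattice, with roots of square $2$. Write $W=W(E_8)$.

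Throughout the paper we identify a root with its negative. Let $\Delta_n$ be the set of roots orthogonal to $\ell_{n+1},\dots,\ell_8$. It has type $E_n$, and it contains every root in its span. We use two standard facts \cite{Dy}.
\begin{itemize}
\item In $\Delta_n$, any two subsystems of the same type $D_4$, $D_5$, $E_6$ or $E_7$ are conjugate under $W(E_n)$.
\item Every automorphism of the root system $E_n$, for $5\le n\le 8$, lies in $\pm W(E_n)$.
\end{itemize}

The following construction is classical; see \cite{Me,DO}. Fix an elliptic curve $E$ and let $A=\operatorname{Hom}(Q,E)\cong E^8$. For each root $\alpha$, the set $D_\alpha=\{\chi\in A:\chi(\alpha)=0\}$ is an irreducible divisor, because $\alpha$ is primitive. Let $A^\circ$ be the complement of these divisors.

Extend $\chi\in A$ to a homomorphism $\ZZ^{1,8}\to\Pic(E)$ by sending $-K$ to the class of the origin. Then $\chi(\ell_0)$ embeds $E$ as a plane cubic, and $\chi(\ell_i)$ is the class of a point $p_i\in E$. If $p_1,\dots,p_n$ are not in del Pezzo position, then $\chi$ vanishes on a root of $\Delta_n$. This is clear when two points coincide, and otherwise we see it by intersecting $E$ with the offending line, conic or singular cubic. We thus obtain a morphism
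\[
\Psi:A^\circ\to Y_8,
\]
and moreover
\begin{equation}\label{extend}
\pi_n\circ\Psi\text{ extends to a morphism } A-\textstyle\bigcup_{\alpha\in\Delta_n}D_\alpha\to Y_n.
\end{equation}
The morphism $\Psi$ is dominant, since a general pencil of cubics has a member isomorphic to $E$. It is $W$-equivariant, since $\chi$ is the restriction map from the Picard group of the marked surface to its anticanonical curve $E$. Here $g\in W$ acts on $A$ by $\chi\mapsto\chi\circ g^{-1}$, so that $g^*D_\alpha=D_{g^{-1}\alpha}$.

\subsection{Nets of roots}
A subsystem of type $D_4$ has $12$ roots, and it contains every root in its span. Its roots fall into three \emph{frames} of four mutually orthogonal roots. Roots in different frames are not orthogonal.

\begin{defn}[\bf Nets]
A \emph{net} is a subsystem of type $D_4$, called its \emph{support}, together with an ordering $(F_1,F_2,F_3)$ of its frames. Two nets $x$ and $y$ are \emph{adjacent} if $F_a(x)\cap F_a(y)$ has exactly two elements for each $a=1,2,3$.
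\end{defn}

Choose orthonormal coordinates $\ep_1,\dots,\ep_8$ in which the roots are the \emph{integral} roots $\ep_i\pm\ep_j$ and the \emph{half-integral} roots $\frac12\sum\pm\ep_i$ with an even number of minus signs. The group $W$ contains the permutations of the coordinates and the group $\Sigma$ of even sign changes. The group $\Sigma/\{\pm1\}$ acts simply transitively on the $64$ half-integral roots.

Write $[ij]=\{\ep_i-\ep_j,\ep_i+\ep_j\}$, and call this set a \emph{bracket}. For distinct indices $a,b,c,d$, let $(a,b,c,d)$ be the net with frames
\[
F_1=[ad]\cup[bc],\qquad F_2=[bd]\cup[ac],\qquad F_3=[cd]\cup[ab].
\]
These nets are fixed by $\Sigma$. Put $\theta=\frac12\sum\ep_i$. For $4\le j\le 8$, define the nets $\sigma_j=(1,2,3,j)$ and $\tau_j$, whose frames are
\[
F_a(\sigma_j)=[aj]\cup[bc],\qquad
F_a(\tau_j)=\{\ep_a-\ep_j,\ \ep_b-\ep_c,\ \theta-\ep_a-\ep_j,\ \theta-\ep_b-\ep_c\},
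\]
where $\{a,b,c\}=\{1,2,3\}$. Let $f_j\in\Sigma$ change the signs of $\ep_1,\ep_2,\ep_3,\ep_j$, and let $\eta\in\Sigma$ change the signs of $\ep_7,\ep_8$.

\section{A normal form and how it implies the main results}
We identify a set $F$ of roots with the divisor $\sum_{\alpha\in F}D_\alpha$. For a rational function $u$ on $Y_8$, we write $\dv(u)$ for the divisor of $u\circ\Psi$ on $A$. The following two results are proved in Section 4.

\begin{prop}[\bf Functions omitting two values]\label{function}
Let $u:Y_8\to\CC-\{0,1\}$ be a nonconstant holomorphic function. Then $u$ is regular, and there is a net $(F_1,F_2,F_3)$ such that
\[
\dv(u)=F_1-F_3\qquad\text{and}\qquad \dv(1-u)=F_2-F_3.
\]
Among such functions, $u$ is determined by $\dv(u)$. Moreover, $u$ is surjective.
\end{prop}

From now on we identify such a function with its net. Precomposing with $g\in W$ moves the net by $g^{-1}$. By \eqref{extend}, if $u$ factors through $\pi_n$, then its net is contained in $\Delta_n$.

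Call a matrix of holomorphic functions on $Y_8$ \emph{admissible} if its entries are not all constant and it satisfies (C1), (C2) and (C3) at every point.

\begin{thm}[\bf Normal form]\label{normal}
Let $M$ be an admissible $p\times q$ matrix with $p\le q$. Then all its entries are nonconstant, and $q\le 5$. Index its columns by $J=\{4,\dots,q+3\}$. After precomposing with an element of $W$, the matrix $M$ has one of the following forms.
\begin{itemize}
\item[(A)] The rows are $\big((1,2,h,j)\big)_{j\in J}$, for $p$ distinct indices $h\notin\{1,2\}\cup J$.
\item[(B)] $p=2$, and the rows are $(\sigma_j)_{j\in J}$ and $(\tau_j)_{j\in J}$.
\item[(C)] $p=q=3$, and the rows are $(\sigma_j)_{j\in J}$, $(\tau_j)_{j\in J}$ and $(\eta\tau_j)_{j\in J}$.
\end{itemize}
In case (B) with $q=5$, no other admissible $2\times5$ matrix has the same first four columns. In case (C), no other admissible $3\times3$ matrix has the same first two rows.
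\end{thm}

Let $\rho(M)$ be the dimension of the span of all the nets in $M$, and recall that $m=p+q+2$. In case (A), the span is that of $m$ coordinate vectors. In case (B), it is the span of $\ep_1,\dots,\ep_{m-1}$ and $\theta$. In case (C), it is the span of $\ep_1,\dots,\ep_6$ and $\ep_7+\ep_8$. Therefore
\begin{equation}\label{rank}
\rho(M)=m\ \text{ in case (A)},\qquad \rho(M)=\min(m,8)\ \text{ in case (B)},\qquad \rho(M)=7\ \text{ in case (C)}.
\end{equation}
If $M$ factors through $\pi_n$, then $\rho(M)\le n$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
The matrix of $\kappa$ has $m=9$, so it falls under case (B). We choose the coordinates $\ep_i$ so that it has exactly the form (B). In particular $t_j=\sigma_j$ for $j\ge4$. The matrix of $\omega\circ\pi_7$ has $m=8$ and $\rho\le 7$, so it falls under case (C).

Now consider the matrix of $\Phi$. By applying the Gale transform, we may assume that $p\le q$. In cases (B) and (C), the previous paragraph gives conclusions (2) and (3).

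It remains to identify the functions in case (A). Let $h,j\ge4$ be distinct. The function $t_j/t_h$ omits $0$ and $1$, and its divisor is $[1j]+[3h]-[3j]-[1h]$. The remaining frame of its net is $[13]\cup[hj]$, so
\[
\dv(1-t_j/t_h)=[13]+[hj]-[3j]-[1h].
\]
We also have $\dv(t_h-1)=[2h]+[13]-[3h]-[12]$. Combining the three divisors gives
\[
\dv\Big(\frac{t_j(t_h-1)}{t_h-t_j}\Big)=[1j]+[2h]-[hj]-[12].
\]
The function on the left is the cross-ratio \eqref{cauchy} for $(a_0,b_0,a_i,b_j)=(t_1,t_2,t_h,t_j)$. So this cross-ratio has net $(1,2,h,j)$. The same holds for $h=3$, where the cross-ratio is $t_j$. By Proposition \ref{function}, conclusion (1) holds.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{sections}]
(1) Adding the point $P$ gives a holomorphic map $U_n\to X(3,n+1)$. Its coordinates omit $0$ and $1$. By Picard's little theorem, they are constant along the orbits of every one-parameter subgroup of $\PGL_3(\CC)$. So the map descends to $Y_n$, and we get an admissible $2\times(n-3)$ matrix with $m=n+1$ and $\rho\le n$. By \eqref{rank}, this forces $n=8$. The matrix then has the same first four columns as the matrix of $\kappa$, and the two are equal by Theorem \ref{normal}.

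(2) The transposed matrix of $\omega\circ\pi_7$ falls under case (C), again by \eqref{rank}. Any other way of adding an eighth point gives an admissible matrix with the same first two rows. The two are equal by Theorem \ref{normal}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{maps}]
View $\Phi\circ\pi_n$ and $\pi_m$ as maps $Y_8\to X(3,m)$. Suppose first that $m\ge6$. Neither map falls under case (A), because the points would then lie on a conic. So both fall under case (B). If $m=5$, both transposed matrices have a single row of length two, which $W$ moves to $(\sigma_4,\sigma_5)$. In every case we get
\[
\Phi\circ\pi_n=\pi_m\circ g'\qquad\text{for some }g'\in W.
\]

The nets of $\pi_m$ lie in $\Delta_m$, and by \eqref{rank} they have the same span as $\Delta_m$. The nets of $\Phi\circ\pi_n$ lie in $\Delta_n$. Hence $g'^{-1}\Delta_m\subset\Delta_n$, and so $m\le n$. By the two facts recalled in Section 2.3, there is $g\in W(E_n)$ such that $g^{-1}=\pm g'^{-1}$ on the span of $\Delta_m$. Then $\pi_m\circ g$ and $\pi_m\circ g'$ have the same nets, so they are equal. Since $\pi_n$ is surjective and $W(E_n)$-equivariant, we conclude that $\Phi=\pi_m\circ g$ on $Y_n$.
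\end{proof}

\section{The proofs of Proposition \ref{function} and Theorem \ref{normal}}
We first determine a single entry of the matrix. Next we translate (C2) and (C3) into conditions on nets. We then solve these conditions for one row and for a $2\times2$ submatrix, and finally assemble the whole matrix.

\subsection{Step 1: a single function}
\begin{proof}[\bf Proof of Proposition \ref{function}]
By the big Picard theorem in several variables, a holomorphic map from a smooth quasi-projective variety to $\CC-\{0,1\}$ is regular; see \cite[Chapter 6]{Ko}. Since $\Psi$ is dominant, $u\circ\Psi$ is a nonconstant rational function on $A$. Let $Z_1,Z_2,Z_3$ be the divisors along which it takes the values $0,1,\infty$. They are nonzero members of one pencil, and no two have a common component. Their components are the $D_\alpha$ with $\alpha$ in three disjoint nonempty sets of roots $F_1,F_2,F_3$.

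Take roots $\alpha$ and $\beta$ in two different sets. Let $\chi$ be a general point of the identity component of $D_\alpha\cap D_\beta$. The roots that vanish at $\chi$ are those in the plane spanned by $\alpha$ and $\beta$. Since $\chi$ is a base point of the pencil, this plane contains a root $\gamma$ of the third set. So the roots of the plane form a system of type $A_2$. They are exactly $\alpha,\beta,\gamma$, and
\begin{equation}\label{triangle}
\alpha\cdot\beta=\pm1,\qquad \gamma=\beta-(\alpha\cdot\beta)\alpha.
\end{equation}
Near $\chi$, the three root divisors have equations $s$, $t$ and $s\pm t$, where $s,t$ are part of a coordinate system. The linear relation among the three members of the pencil reads
\[
e_1s^a+e_2t^b+e_3(s\pm t)^c=0,
\]
where the $e_i$ are units and $a,b,c\ge1$ are the multiplicities. The terms of lowest degree show that $a=b=c$ and that $s^a,t^a,(s\pm t)^a$ are linearly dependent. Hence $a=1$. So all multiplicities equal $1$, that is, $Z_a=F_a$ for $a=1,2,3$.

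Next we show that the roots within one set are orthogonal. Suppose that $\alpha'$ lies in the same set as $\alpha$ and that $\alpha\cdot\alpha'=\pm1$. Then $\gamma\cdot\alpha'=\beta\cdot\alpha'-(\alpha\cdot\beta)(\alpha\cdot\alpha')$ is even. This contradicts \eqref{triangle} for the pair $\gamma,\alpha'$.

We now count the roots. For $\mu\in Q$, consider the homomorphism $E\to A$ that sends $z$ to the map $\alpha\mapsto(\alpha\cdot\mu)z$. It pulls $\mathcal O(D_\alpha)$ back to a line bundle of degree $(\alpha\cdot\mu)^2$. The divisors $Z_a$ are linearly equivalent, so
\[
\sum_{\alpha\in F_1}(\alpha\cdot\mu)^2=\sum_{\alpha\in F_2}(\alpha\cdot\mu)^2=\sum_{\alpha\in F_3}(\alpha\cdot\mu)^2.
\]
Taking $\mu\in F_1$ gives $4=|F_2|=|F_3|$, and by symmetry $|F_1|=4$. The projection of a root $\beta\in F_2\cup F_3$ to the span of $F_1$ has square $\sum_{\alpha\in F_1}(\alpha\cdot\beta)^2/2=2$, so $\beta$ lies in that span. A simply laced root system of rank $4$ with at least $12$ roots, up to sign, has type $D_4$. Therefore $(F_1,F_2,F_3)$ is a net.

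The divisor $\dv(u)$ determines $u$ up to a scalar. It also determines the support of the net, and hence $F_2$. The condition that $u\circ\Psi=1$ along $F_2$ then fixes the scalar. Finally, if $u$ omitted a value $c\ne0,1$, then $u/c$ would be a second function omitting $0$ and $1$ with the same divisor.
\end{proof}

\subsection{Step 2: the meaning of (C2) and (C3)}
\begin{lem}\label{meet}
Suppose that two nets have different supports and at least four common roots. Then their common roots form a system of type $A_3$, which contains two roots of each frame of either net.
\end{lem}
\begin{proof}
The common roots are the roots of a $D_4$ system that lie in a proper subspace. So they form a system of type $A_3$ or $A_1\times A_2$. The second is impossible, because in $D_4$ the roots orthogonal to a given root are orthogonal to one another. The six roots of $A_3$ form three orthogonal pairs, and roots in different pairs are not orthogonal. So there is one pair in each frame.
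\end{proof}

Adjacent nets have different supports, so the lemma applies to them. In particular:
\begin{equation}\label{same}
\text{two nets with the same support that are both adjacent to a third net are equal.}
\end{equation}

Let $\langle\ ,\ \rangle$ be the inner product on divisors for which the $D_\alpha$ are orthonormal. For functions $u$ and $v$, write $\langle u,v\rangle=\langle\dv(u),\dv(v)\rangle$. Every function as in Proposition \ref{function} satisfies $\langle u,u\rangle=8$.

\begin{lem}[\bf Two functions that are never equal]\label{pair}
Let $u,v:Y_8\to\CC-\{0,1\}$ be holomorphic and nowhere equal, with $u$ nonconstant. Then $v$ and $u/v$ are nonconstant, $\langle u,v\rangle=4$, and the nets of $u$ and $v$ are adjacent.
\end{lem}
\begin{proof}
Since $u$ is surjective, $v$ is not constant. If $u/v$ were constant, then $u$ and $v$ would have the same divisor and would be equal. So Proposition \ref{function} applies to $u/v$. The equation $\langle u/v,u/v\rangle=8$ gives $\langle u,v\rangle=4$.

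Suppose that $u$ and $v$ have the same support. Then $v=\phi\circ u$ for a M\"obius transformation $\phi$ that permutes $0,1,\infty$. Every such $\phi$ has a fixed point in $\CC-\{0,1\}$. As $u$ is surjective, $u$ and $v$ agree somewhere, which is a contradiction.

Since $\langle u,v\rangle=4$, the two nets have at least four common roots, and Lemma \ref{meet} applies. Exactly four of the common roots lie in $F_1(u)\cup F_3(u)$, and each must contribute $+1$ to $\langle u,v\rangle$. So $F_1(u)\cap F_1(v)$ and $F_3(u)\cap F_3(v)$ have two elements each. The third common pair then lies in $F_2(u)\cap F_2(v)$.
\end{proof}

It follows that all entries of an admissible matrix are nonconstant, and that entries in the same row or column are adjacent.

\begin{lem}[\bf The square relation]\label{square}
Let $\left(\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right)$ be a submatrix of an admissible matrix. Then
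\begin{equation}\label{sq}
\langle x,w\rangle+\langle y,z\rangle=4\qquad\text{and}\qquad \langle 1-x,1-w\rangle+\langle 1-y,1-z\rangle=4.
\end{equation}
Moreover, the nets $x$ and $w$ are different, and so are $y$ and $z$.
\end{lem}
\begin{proof}
The functions $x/y$ and $z/w$ omit $0$ and $1$. They are nonconstant by Lemma \ref{pair}, and nowhere equal by (C3). Applying Lemma \ref{pair} to them, and to the two columns, gives
\[
4=\langle x/y,z/w\rangle=\langle x,z\rangle+\langle y,w\rangle-\langle x,w\rangle-\langle y,z\rangle=8-\langle x,w\rangle-\langle y,z\rangle.
\]
This is the first equation. The second follows in the same way from the functions $1-x$, $1-y$, $1-z$ and $1-w$.

Suppose that $x=w$. Then $\langle y,z\rangle=\langle1-y,1-z\rangle=-4$. So $y\neq z$, and their supports differ by \eqref{same}. By Lemma \ref{meet}, two of their common roots lie in $F_3(y)$. The first inner product forces these roots to lie in $F_1(z)$, and the second forces them to lie in $F_2(z)$. This is impossible. Exchanging the columns shows that $y\ne z$.
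\end{proof}

\subsection{Step 3: one row and one square}
\begin{lem}[\bf The neighbors of a net]\label{nbr}
The nets adjacent to $\sigma_j$ are the following.
\begin{itemize}
\item[(I)] The $16$ nets obtained from $(1,2,3,j)$ by replacing one entry with a new index.
\item[(II)] The $32$ nets $\xi\tau_j$ with $\xi\in\Sigma$.
\end{itemize}
The stabilizer of $\tau_j$ in $\Sigma$ is $\{\pm1,\pm f_j\}$.
\end{lem}
\begin{proof}
The listed nets are adjacent to $\sigma_j$ by inspection. Let $V$ be the span of $\ep_1,\ep_2,\ep_3,\ep_j$. The integral roots of $\tau_j$ are the six differences of these vectors. Its half-integral roots all project to one line in $V^\perp$, spanned by the sum of the other four coordinate vectors. So a sign change that fixes $\tau_j$ is a scalar on $V$ and a scalar on $V^\perp$. Conversely, $-1$ and $f_j$ fix $\tau_j$. This gives the stabilizer, and shows that we have listed $16+128/4=48$ different nets.

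Let $z$ be any net adjacent to $\sigma_j$. The roots in the span of $z$ and $\sigma_j$ form a system of rank $5$ that contains two systems of type $D_4$, so it has type $D_5$. This span is generated by $V$ and a root that lies in neither $V$ nor $V^\perp$. Such a root projects to a vector of the form $\pm\ep_i$ or $\frac12(\pm1,\pm1,\pm1,\pm1)$ in $V^\perp$. So there are at most $4+8=12$ possible spans. A system of type $D_5$ contains five systems of type $D_4$, and one of them is the support of $\sigma_j$. By \eqref{same}, there are at most $12\cdot4=48$ choices for $z$.
\end{proof}

We call these the neighbors of \emph{type I} and of \emph{type II}. A neighbor of type I has only integral roots, and those it shares with $\sigma_j$ involve three indices. A neighbor of type II has six integral roots, one in each bracket on the four indices $1,2,3,j$. These six are the roots it shares with $\sigma_j$.

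\begin{lem}[\bf One row]\label{row}
A net adjacent to both $\sigma_i$ and $\sigma_j$, where $i\neq j$, is one of the $\sigma_h$. Any sequence of $q\ge1$ pairwise adjacent nets has $q\le5$, and $W$ moves it to $\sigma_4,\dots,\sigma_{q+3}$. In particular, any two of its members meet in the same system of type $A_3$.
\end{lem}
\begin{proof}
We may take $(i,j)=(4,5)$. Let $z$ be adjacent to both. If $z$ were a neighbor of $\sigma_4$ of type II, it would share only three roots with $\sigma_5$. So it has type I. Suppose that it is obtained by replacing an entry $b\in\{1,2,3\}$ with $h$, and write $\{a,b,c\}=\{1,2,3\}$. Then
\begin{equation}\label{disjoint}
F_a(z)=[a4]\cup[hc]\quad\text{and}\quad F_a(\sigma_5)=[a5]\cup[bc]\quad\text{are disjoint.}
\end{equation}
This contradicts adjacency. So the entry $4$ is replaced, and $z=\sigma_h$.

The group $W$ is transitive on subsystems of type $D_4$, and permuting $\ep_1,\ep_2,\ep_3$ permutes the frames of $\sigma_4$. This settles $q=1$. If $q\ge 2$, the first two nets lie in a system of type $D_5$, which we move to the first five coordinates. After permuting these coordinates, the two supports are those of $\sigma_4$ and $\sigma_5$, and the first net is $\sigma_4$. The second is then $\sigma_5$ by \eqref{same}. The remaining nets are among $\sigma_6,\sigma_7,\sigma_8$, and we permute the last three coordinates.
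\end{proof}

For distinct $i,j\in\{4,\dots,8\}$, let $\Sigma_{ij}\subset\Sigma$ be the subgroup generated by $-1$, $f_i$ and $f_j$.

\begin{lem}[\bf One square]\label{two}
Let $\left(\begin{smallmatrix}\sigma_i&\sigma_j\\ z&w\end{smallmatrix}\right)$ be a submatrix of an admissible matrix. Then one of the following holds:

(1) $z=(1,2,h,i)$ and $w=(1,2,h,j)$ for some $h\notin\{1,2,3,i,j\}$;

(2) $z=\xi\tau_i$ and $w=\xi'\tau_j$ for some $\xi,\xi'\in\Sigma$ with $\xi\xi'\in\Sigma_{ij}$.
\end{lem}
\begin{proof}
We may take $(i,j)=(4,5)$. By Lemma \ref{square} and \eqref{same}, the support of $z$ is not that of $\sigma_5$, and the support of $w$ is not that of $\sigma_4$. We argue according to the type of $z$ as a neighbor of $\sigma_4$ and the type of $w$ as a neighbor of $\sigma_5$.

\para{Case 1: the types are different}
By symmetry, assume that $z$ has type I and $w$ has type II. Their six common roots are integral, so they are the six integral roots of $w$. These involve the indices $1,2,3,5$. Then $z$ has the support of $\sigma_5$, which is a contradiction.

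\para{Case 2: both have type I}
Suppose first that $z=\sigma_h$, so that $h\ne5$. By Lemma \ref{row}, $w=\sigma_l$ for some $l$, and $l\ne4$. Then $\langle\sigma_4,w\rangle+\langle\sigma_5,z\rangle=4+4$, which contradicts \eqref{sq}.

So $z$ is obtained from $\sigma_4$ by replacing an entry $b\in\{1,2,3\}$ with some $h$. Write $\{a,b,c\}=\{1,2,3\}$. The frame $F_a(w)$ consists of two brackets with disjoint indices. By adjacency, it takes one bracket from each of the two frames in \eqref{disjoint}. It is not $[a4]\cup[bc]$, since $w$ does not have the support of $\sigma_4$. Hence $F_a(w)=[hc]\cup[a5]$ and $h\neq5$. Thus $w$ is obtained from $\sigma_5$ by replacing $b$ with $h$.

The only common roots of $\sigma_4$ and $w$ are now those of $[ac]$, and they lie in the frame $F_b$ of both. The same is true of $\sigma_5$ and $z$. So the first equation of \eqref{sq} holds only if $b\in\{1,3\}$, and the second holds only if $b\in\{2,3\}$. Therefore $b=3$, and (1) holds.

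\para{Case 3: both have type II}
Write $z=\xi\tau_4$ and $w=\xi'\tau_5$. The frames $F_1(z)$ and $F_1(w)$ have at most one integral root in common, since such a root must lie in $[23]$. So they share a half-integral root. Put $\delta=\theta-\ep_2-\ep_3$. The half-integral roots of $F_1(z)$ are $\xi\delta$ and $\xi f_4\delta$, and those of $F_1(w)$ are $\xi'\delta$ and $\xi'f_5\delta$. Since $\Sigma/\{\pm1\}$ acts freely on the half-integral roots, $\xi\xi'\in\Sigma_{45}$. So (2) holds.
\end{proof}

\subsection{Step 4: finishing the proof of Theorem \ref{normal}}
\begin{proof}[\bf Proof of Theorem \ref{normal}]
By Lemmas \ref{pair} and \ref{row}, all entries are nonconstant, $q\le5$, and we may assume that the first row is $(\sigma_j)_{j\in J}$. If $p=1$, this is form (A). So assume that $q\ge p\ge2$.

Consider any row other than the first. By Lemma \ref{two}, its entries all have the same type. If the type is I, then the row is $\big((1,2,h,j)\big)_{j\in J}$ for a single index $h\notin\{1,2,3\}\cup J$.

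Suppose that the type is II, and write the row as $(\xi_j\tau_j)_{j\in J}$. Each $\xi_j$ is defined modulo $\{\pm1,\pm f_j\}$, and $\xi_4\xi_5\in\Sigma_{45}$. So we may choose $\xi_4=\xi_5=\xi$. For $j\ge6$, the elements $-1,f_4,f_5,f_j$ are independent in the $\mathbb F_2$-vector space $\Sigma$. Lemma \ref{two} therefore gives
\begin{equation}\label{forced}
\xi\xi_j\in\Sigma_{4j}\cap\Sigma_{5j}=\{\pm1,\pm f_j\}.
\end{equation}
Hence the row is $(\xi\tau_j)_{j\in J}$ for a single $\xi\in\Sigma$.

Now apply Lemma \ref{row} to column $j$. It shows that all the entries below $\sigma_j$ meet $\sigma_j$ in the same system of type $A_3$. This system involves three indices for type I and four indices for type II. So all rows after the first have the same type.

\para{Case 1: the rows have type I}
Their indices $h$ are distinct by (C2), and the first row corresponds to $h=3$. This is form (A).

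\para{Case 2: the rows have type II}
The group $\Sigma$ fixes the first row, so we may assume that the second row is $(\tau_j)_{j\in J}$. If $p=2$, this is form (B).

Suppose that $p\ge3$, so that $q\ge3$. Let $(\xi\tau_j)_{j\in J}$ be a further row. For every $j\in J$, the nets $\xi\tau_j$ and $\tau_j$ have the same integral roots. So $\xi$ acts by a single sign on $\ep_1,\dots,\ep_{q+3}$. Replacing $\xi$ with $-\xi$ if necessary, we may assume that this sign is $+1$. By (C2), $\xi\neq1$. Since $\xi$ changes an even number of signs, we must have $q=3$ and $\xi=\eta$. So there is only one further row, and we have form (C).

\medskip
It remains to prove the two uniqueness statements. In case (C), the argument just given determines the third row from the first two. In case (B) with $q=5$, suppose that an admissible matrix has first four columns $(\sigma_j,\tau_j)$, for $4\le j\le7$. The top entry of its last column is $\sigma_8$ by Lemma \ref{row}. The bottom entry is $\tau_8$, by Lemma \ref{two} and \eqref{forced} with $\xi=1$.
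\end{proof}

\section{Further questions}
Our proof uses the fact that the points in the target are labeled. A construction that produces unlabeled points gives a map to $X(k,m)$ only on a finite cover of $Y_n$, and there Proposition \ref{function} no longer applies.

\begin{que}
Classify the holomorphic maps from finite unramified covers of $Y_n$ to $X(k,m)$. In particular, for which $r$ can one holomorphically add $r$ unordered points to $n$ points in del Pezzo position, with no three of the $n+r$ points collinear?
\end{que}

\begin{que}
Classify the homomorphisms $\pi_1(Y_n)\to\pi_1(Y_m)$. Which of them are induced by holomorphic or antiholomorphic maps?
\end{que}

\end{document}
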